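\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bG}{\bm{\mathcal{G}}}
\newcommand{\bK}{\bm{\mathcal{K}}}
\newcommand{\bJ}{\bm{\mathcal{J}}}
\newcommand{\bH}{\bm{\mathcal{H}}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Closed-Form Lagrangian in Harmonic Coordinates\\ at the Second Post-Minkowskian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In harmonic coordinates, the conservative motion of compact bodies in general relativity derives from a Lagrangian that depends on accelerations. This Lagrangian is known order by order in the post-Newtonian (PN) expansion, but its resummation for arbitrary masses and velocities was left open even at the first post-Minkowskian (1PM) order. We obtain it in elementary closed form, at 1PM order for $N$ bodies and at 2PM order for two bodies. The result is linear in accelerations, manifestly Poincar\'e invariant, and analytic for all subluminal velocities. We show that it is unique up to a total time derivative and that no algebraic Lagrangian exists. We also give the ten conserved integrals at 2PM order, and compare with the 4PN and 2PM literature.
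\end{abstract}

\section{Methods to obtain a Lagrangian in harmonic coordinates}
\label{sec:intro}

The modelling of gravitational-wave signals from compact binaries rests on two expansions of the equations of motion (EOM). The post-Newtonian (PN) one assumes slow motion. The post-Minkowskian (PM) one proceeds in powers of $G$ at arbitrary velocity, so that each PM order resums an infinite family of PN terms~\cite{Brev}. Harmonic coordinates are the natural place to compare the two, because they keep the Poincar\'e symmetry manifest. The price is that the Lagrangian must depend on accelerations from the 2PN order on~\cite{MS79,DD81}. This generalized Lagrangian has been computed at 3PN and 4PN orders~\cite{ABF01,BBFM18}, and the harmonic-gauge calculation has recently been carried to 6PN order~\cite{AF26}.

Less is known when the velocities are not expanded. At order $G$, Ledvinka, Sch\"afer and Bi\v{c}\'ak~\cite{LSB08} found the $N$-body Hamiltonian in ADM coordinates. In harmonic coordinates, Foffa~\cite{Foffa14} treated the terms linear in $G$ by effective field theory, and Blanchet and Fokas~\cite{BF18} obtained the EOM, energy and momentum in closed form. The latter authors reduced the Lagrangian to quadratures, which they performed for two equal masses and, in the general case, through 5PN order. A closed form for general masses was not found~\cite{BF18,Brev}.

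At order $G^2$ the harmonic-coordinate EOM go back to Refs.~\cite{WG79,BDDIM81}, and Bini, Damour and Geralico~\cite{BDG24} have integrated them for scattering orbits. Their conservative part derives from a Fokker action, which is a non-local functional of the whole worldlines~\cite{BD22,KP20}. Local 2PM Hamiltonians exist~\cite{D18,CRS18}, but in center-of-mass variables that are not the harmonic positions. To our knowledge, no local Lagrangian exact in the velocities has been given in harmonic coordinates at this order.

In this article we solve the 1PM problem of Ref.~\cite{BF18} and extend the solution to 2PM order. The Lagrangian is stated in Sec.~\ref{sec:L}. The key step, in Sec.~\ref{sec:recoil}, is that the coefficient of the acceleration of a large body is determined by its recoil under the pull of a small one. We compute this recoil in Secs.~\ref{sec:BH} and~\ref{sec:int}. Its physical content is that of the known 2PM force; what is new is the Lagrangian, together with the consequences drawn in Sec.~\ref{sec:cons}.

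The bodies have no spin. ``Conservative'' refers to the half-sum of retarded and advanced interactions, and the EOM are understood as series in $G$, with order reduction of the accelerations. The three-body terms $\propto G^2m_1m_2m_3$ are not treated.

\section{The Lagrangian at 1PM and 2PM orders}
\label{sec:L}

We set $c=1$ and denote scalar products by parentheses, with signature $-+++$. The worldlines $y_a^\mu$ have Minkowskian proper times $\tau_a$ and four-velocities $u_a^\mu$. The separation $x=y_1-y_2$ may be any spacelike vector. We pose
\begin{gather}
\epsilon=-(u_1u_2)\,,\qquad p=\sqrt{\epsilon^2-1}\,,\qquad z_a=(xu_a)\,,\qquad \rho_a=\sqrt{x^2+z_a^2}\,,\nonumber\\
A=2\epsilon^2-1\,,\qquad K=\epsilon(3-2\epsilon^2)\,,\qquad Z=\tfrac34(5\epsilon^2-1)\,,\qquad H=\tfrac34\epsilon(9-5\epsilon^2)\,,
\end{gather}
and introduce the functions
\begin{equation}\label{XY}
X=\frac{x^2}{\epsilon x^2+\rho_1\rho_2+z_1z_2}\,,\quad
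Y=-\frac{z_1\rho_2+z_2\rho_1}{\epsilon x^2+\rho_1\rho_2+z_1z_2}\,,\quad
\Psi=\frac{A\,pY-K\sigma}{p^3}\,,
\end{equation}
where $\sigma=\arsinh(pY)$. Boldface denotes four-vectors orthogonal to $u_2$, that is, ordinary vectors in the rest frame of body 2:
\begin{equation}
\bm r=x+z_2u_2\,,\quad r=|\bm r|=\rho_2\,,\quad \bm n=\bm r/r\,,\quad \bm u=u_1-\epsilon u_2\,,\quad w=(\bm n\bm u)\,.
\end{equation}
Our main result is that the conservative EOM, up to terms $\calO(G^3)$, derive from
\begin{align}\label{L}
L\,\ud t={}&-m_1\,\ud\tau_1+\frac{Gm_1m_2}{2}\left[\frac{A}{r}\,\ud\tau_1-\bigl(\bm Q^{(1)}\ud u_2\bigr)\right]\nonumber\\
&+G^2m_1m_2^2\left[\frac{4\epsilon^4-5\epsilon^2+w^2}{2r^2}\,\ud\tau_1-\bigl(\bm Q^{(2)}\ud u_2\bigr)\right]+(1\leftrightarrow2)\,,
\end{align}
where the exchange applies to all terms and reverses the sign of $x$. This one-form is Poincar\'e invariant. Setting $y_1^0=y_2^0=t$ gives a function $L$ of the positions $\bm y_a$ and velocities $\bm v_a$ which is linear in the accelerations $\bm a_a$. The 1PM coefficient is simply
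\begin{equation}\label{Q1}
\bm Q^{(1)}=AX\,\bm n+\Psi\,\bm u\,.
\end{equation}
For $N$ bodies at 1PM order, one sums the interaction linear in $G$ over all pairs.

The 2PM coefficient is $\bm Q^{(2)}=\bm R_0+\bm R_1+\bm R_2+\bm R_3$. With $C=\cosh\sigma=\sqrt{1+p^2Y^2}$ one has $X=(1-Y^2)/(\epsilon+C)$, so $AX$ and $\Psi$ are functions of $\epsilon$ and $Y$ only. Letting $\partial_\epsilon$ and $\partial_Y$ act on these two scalar coefficients of~\eqref{Q1}, the first piece is
\begin{equation}\label{R0}
\bm R_0=\frac{(2\epsilon^2+1)\Psi\,\bm u-K\partial_\epsilon\bm Q^{(1)}}{r}
-\frac{C}{\rho_1}\Bigl[\Psi+(2\epsilon^2+1)wX-Kw\,\partial_\epsilon X\Bigr]\partial_Y\bm Q^{(1)}\,.
\end{equation}
The other pieces involve the point of the tangent to worldline 1 that is simultaneous with $y_2$ in the rest frame of body 2:
\begin{equation}
\bm r_0=\bm r+\frac{z_2}{\epsilon}\bm u\,,\quad r_0=|\bm r_0|\,,\quad \bm n_0=\frac{\bm r_0}{r_0}\,,\quad w_0=(\bm n_0\bm u)\,,\quad \varpi=\frac{p^2-w_0^2}{\epsilon^2}\,.
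\end{equation}
They read
\begin{align}
\bm R_1&=\frac{1}{\epsilon r_0}\left\{\frac{40-49\epsilon^2+2(7\epsilon^2-3)\varpi-8\epsilon^2\varpi^2}{12}\,\bm n_0+\frac{23-\varpi}{3}\,w_0\bm u\right\},\label{R1}\\
\bm R_2&=\frac{4\epsilon}{r_0}\Bigl\{A\,F[p^2,w_0^2]\,\bm n_0-\bigl(F[0,p^2,w_0^2]+2F[0,w_0^2]+2F[p^2,w_0^2]\bigr)w_0\bm u\Bigr\},\label{R2}\\
\bm R_3&=-\frac{\epsilon\,\bm n}{4r}+\frac{Z\,\bm b}{\ell^2}\left[\frac{\epsilon r_0w_0}{\ell}\,\varphi+\frac{z_2w}{r}\right]-\frac{H\varphi}{p^2\ell}\,\bm u-\frac{z_2}{r^2}\left[\frac{4\epsilon^2-1}{p^2}\,\bm u+\frac{w\bm n-\bm u}{2}\right].\label{R3}
\end{align}
Here $F[\cdots]$ are the divided differences of $F(z)=\sqrt{z/(1+z)}\,\arsinh\sqrt z$, and
\begin{equation}
\bm b=\bm r-\frac{rw}{p^2}\bm u\,,\qquad \ell=p|\bm b|\,,\qquad \varphi=\arctan\frac{rw}{\ell}-\arctan\frac{r_0w_0}{\ell}\,.
\end{equation}

The singularities at $p=0$ and $\ell=0$ are only apparent. For $\Psi$ this follows from $(A-K)/p^2=(2\epsilon^2+4\epsilon+1)/(\epsilon+1)$. The function $F$ is analytic for $z>-1$, and $r_0>0$ because $\rho_1^2=r_0^2(1+w_0^2)$. The case of $\bm R_3$ is settled at the end of Sec.~\ref{sec:int}. Hence $L$ is analytic for $\bm y_1\ne\bm y_2$ and $|\bm v_a|<1$. In particular it can be expanded in PN form and applied to bound orbits.

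\section{Lagrangian versus recoil}
\label{sec:recoil}

We first simplify the 1PM term. Write $z_a=-\sqrt{x^2}\sinh\zeta_a$ and $\zeta=\zeta_1+\zeta_2$. Then $X=1/(\epsilon+\cosh\zeta)$ and $Y=X\sinh\zeta$, from which
\begin{equation}\label{ids}
C=\epsilon-p^2X\,,\qquad -z_2=r(wX+Y)\,,\qquad \rho_1=r(C-wY)\,.
\end{equation}
Differentiating with $\ud x=u_1\ud\tau_1-u_2\ud\tau_2$ gives
\begin{equation}
\ud\sigma=pX\,\ud\zeta+\frac Yp\,\ud\epsilon\,,\qquad
X\ud\zeta=\frac{\ud\tau_1}{\rho_2}-\frac{\ud\tau_2}{\rho_1}-X\left[\frac{(x\,\ud u_1)}{\rho_1}+\frac{(x\,\ud u_2)}{\rho_2}\right].
\end{equation}
Since $\ud(A/p)=-K\ud\epsilon/p^3$, and $\Psi$ is odd under exchange of the bodies, we get
\begin{equation}\label{exact}
\left[\frac Ar\,\ud\tau_1-\bigl(\bm Q^{(1)}\ud u_2\bigr)\right]-(1\leftrightarrow2)=AX\,\ud\zeta+\Psi\,\ud\epsilon=\ud\!\left(\frac{A\sigma}{p}\right).
\end{equation}
The two 1PM brackets in~\eqref{L} are therefore interchangeable.

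Next we use polynomiality in the masses, an argument familiar from the scattering problem~\cite{D20}. Both in general relativity and for the Lagrangian~\eqref{L}, the acceleration of body 1 consists of terms $\propto Gm_2$, $G^2m_2^2$ and $G^2m_1m_2$, and symmetrically for body 2. Each of these six terms is visible, for $m_1\ll m_2$ or for $m_2\ll m_1$, either in the leading acceleration of the small body or in the leading recoil of the large one. By symmetry it suffices to check $\bm a_1$ at order $m_1^0$ and $\bm a_2$ at order $m_1^1$. Agreement then follows for all masses, and for all $N$ at 1PM order, where the forces are additive.

Pose $M=Gm_2$, $q=m_1/m_2$ and $\bm Q=M\bm Q^{(1)}+M^2\bm Q^{(2)}$. To first order in $m_1$, and modulo~\eqref{exact} and terms $\calO(M^3)$, Eq.~\eqref{L} is
\begin{equation}\label{Lq}
L\,\ud t=-m_2\,\ud\tau_2-m_1\Bigl[\sqrt{-g_{\mu\nu}\,\ud y_1^\mu\ud y_1^\nu}+(\bm Q\,\ud u_2)\Bigr]\,.
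\end{equation}
Here $g_{\mu\nu}$ is the harmonic Schwarzschild metric centered on the tangent to worldline 2. In its rest frame, with $h=M/r$,
\begin{equation}\label{metric}
g_{00}=-\frac{1-h}{1+h}\,,\qquad g_{ij}=(1+h)^2\delta_{ij}+h^2\,\frac{1+h}{1-h}\,n_in_j\,.
\end{equation}
At order $m_1^0$ worldline 2 is straight and body 1 follows a geodesic, as required. The action is then independent of the way in which points of the two worldlines are paired. We may thus work in the rest frame of body 2 with an arbitrary pairing of times $t_1$ and $t_2$.

Let $E$ and $\bm\pi$ be the energy and canonical momentum per unit mass of the geodesic, and define
\begin{equation}
\bK=E\,\bm r+(t_2-t_1)\,\bm\pi\,.
\end{equation}
A small displacement $\bm y_2(t_2)$, with velocity $\bm v_2$, translates and boosts the metric. It changes the geodesic term of~\eqref{Lq} by $m_1$ times
\begin{equation}
-\bigl[\bm y_2+(t_1-t_2)\bm v_2\bigr]\!\cdot\ud\bm\pi+\bm v_2\!\cdot\!\bigl(E\,\ud\bm r-\bm\pi\,\ud t_1\bigr)=\bm v_2\!\cdot\ud\bK-\ud(\bm y_2\!\cdot\bm\pi)\,.
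\end{equation}
The part of the Lagrangian that depends on $\bm y_2$ is therefore
\begin{equation}\label{var}
\tfrac12m_2v_2^2\,\ud t_2+m_1\bm v_2\!\cdot\ud(\bK+\bm Q)-m_1\,\ud\bigl(\bm y_2\!\cdot\bm\pi+\bm v_2\!\cdot\bm Q\bigr)\,.
\end{equation}
Write the true recoil as $\ddot{\bm y}_2=-q\,\ddot{\bG}(t_2)$. By~\eqref{var}, the Lagrangian reproduces it provided that, along every geodesic,
\begin{equation}\label{crit}
\bm Q=\bG(t_2)-\bK+\calO(M^3)
\end{equation}
for some choice of the double primitive $\bG$, which must not depend on $t_1$. It remains to prove~\eqref{crit}.

\section{Recoil from black-hole perturbation theory}
\label{sec:BH}

By rotational covariance, the vector $\bm y_2$ at first order in $q$ depends only on the even-parity dipole perturbation of the large body. The link between this mode and the center of mass was analyzed for circular orbits in Refs.~\cite{DP04,Ori04}; we need generic orbits.

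Let $R=r+M$, $\mu=M/R$ and $f=1-2\mu$. A prime denotes the derivative with respect to the Schwarzschild proper time $\tau$ of body 1, and $j$ is its squared specific angular momentum divided by $R^2$. The geodesic equations are
\begin{equation}\label{geo}
t'=\frac Ef\,,\quad R'^2=E^2-f(1+j)\,,\quad RR''=j(1-3\mu)-\mu\,,\quad (R^2\bm n')'=-j\,\bm n\,.
\end{equation}
We pose $\bm V_1=(R-2M)\bm n$, $\bm V_2=(R-\frac23M)\bm n$ and $\bm U=(R\bm n)'$ along the orbit.

The dipole perturbation was found by Zerilli~\cite{Z70}. It vanishes inside the sphere passing through the particle. Outside, it is the Lie derivative of the background metric along
\begin{equation}
\chi^t=-\frac{R\,(\dot{\bm d}\bm N)}{f^2}\,,\qquad \chi^R=-\frac{(\bm d\bm N)}{f}\,,\qquad \chi^B=-\frac{D^B(\bm d\bm N)}{Rf}\,,\qquad \bm d(t)=qE\,\bm V_1\,,
\end{equation}
where $R$ and $\bm N$ are the radius and direction of the field point, and $D^B$ is the gradient on the unit sphere.

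The background harmonic coordinates are $\bm X=(R-M)\bm N$. The perturbed ones are $\bm X+\bm\xi$ inside and $\bm X+\chi^\mu\partial_\mu\bm X+\bm\xi$ outside. On each side $\bm\xi$ solves the background scalar wave equation, so its spherical average, which we also call $\bm\xi$, obeys
\begin{equation}\label{wave}
\partial_R(R^2f\partial_R\bm\xi)=R^2f^{-1}\partial_t^2\bm\xi\,.
\end{equation}
The large body sits at the center of the inner chart, so $\bm y_2$ is the value of the regular inner solution at $r=0$. This is the position selected by dimensional regularization, which is covariant under coordinate changes. The remaining freedom, a shift $\propto M^2\ddot{\bm y}_2$, affects the EOM only at order $G^3$.

The coordinates and their flux through the moving sphere are continuous. The average of $\chi^\mu\partial_\mu\bm X$ is $-(1-\frac23\mu)\bm d/f$. Displacing the sphere by $\chi$ changes the averaged flux of $\bm X$ by the time derivative of the average of $R^2f\chi^t\bm N$. The jumps, outside minus inside, are therefore
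\begin{equation}\label{jumps}
[\bm\xi]=qE\,\bm V_2\,,\qquad
\Bigl[R^2\bigl(f\partial_R\bm\xi+f^{-1}\dot R\,\partial_t\bm\xi\bigr)\Bigr]=\frac q3\,\frac{\ud}{\ud t}\bigl(R^3\bm V_1'\bigr)\,.
\end{equation}

Given a test function $\eta(t)$, let $\psi$ be the time-symmetric outer solution of~\eqref{wave} that behaves as $\eta/r$ at small $r$, and let $\Omega=R^2f\psi_R$, where subscripts denote partial derivatives. Apply Green's identity to $\psi_{tt}$ and $\bm\xi$ on the worldtube of the sphere. The outer solution does not contribute, and the inner one gives $\int\ud t\,\ddot\eta\,\bm y_2$. Using~\eqref{jumps},
\begin{equation}
\bm I\equiv\int\ud t\;\eta\,\ddot{\bG}=\int\ud\tau\Bigl[\tfrac13(R^3\bm V_1')'\,\psi_{tt}+E\,\bm V_2'\,\Omega_t\Bigr]\,.
\end{equation}
Equations~\eqref{geo} and~\eqref{wave} imply, along the orbit,
\begin{gather}
E\,\Omega_t=f\Omega'-R^2R'\psi_{tt}\,,\qquad (1+j)\psi_{tt}=E(\psi_t)'-R'\Omega'/R^2\,,\nonumber\\
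\tfrac13(R^3\bm V_1')'-R^2R'\,\bm V_2'=-\tfrac13MR(1+j)\,\bm n\,.
\end{gather}
These relations eliminate $\Omega_t$ and $\psi_{tt}$. After an integration by parts, $\bm I=\int\ud\tau\,[\frac13ME\,\bm U\psi_t-\bm W'\Omega]$, where $\bm W=f\bm V_2'+\frac13\mu R'\bm n$ satisfies
\begin{equation}
\frac{R^2\bm W'}{M}=\Bigl(\frac{11}3-4\mu\Bigr)R'\bm U-\Bigl[2fE^2-1+\frac{19+13j}{3}\,\mu-8(1+j)\mu^2\Bigr]\bm n\,.
\end{equation}
We add to the integrand the total derivative of $Mf(\frac{11}3-4\mu)\bm U\psi$, and use $\bm U'=-\mu(1+3j)\bm n/R$. Expanding to order $M^2$ in harmonic variables, we obtain
\begin{equation}\label{I}
\bm I=\int\ud\tau\,\bigl(\bm c_t\,\psi_t+\bm c_r\,\psi_r+\bm c_0\,\psi\bigr)\,,
\end{equation}
with
\begin{align}
\bm c_t&=4ME\,(\bm r'-hr'\bm n)\,,\qquad
\bm c_r=M\Bigl[2E^2-1+h\Bigl(\frac{25+13j}{3}-8E^2\Bigr)\Bigr]\bm n\,,\nonumber\\
\bm c_0&=\frac{M^2}{3r^2}\bigl[34\,r'\bm r'-11(1+3j)\,\bm n\bigr]\,.
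\end{align}

All three coefficients carry a factor $M$, so $\psi$ is needed only to first order. At that order~\eqref{wave} reads $(\partial_r^2-\partial_t^2)(r\psi)=4M\partial_t^2\psi$, and its solution is
\begin{equation}\label{psi}
\psi=\frac{\eta(t-r)+\eta(t+r)}{2r}+\frac Mr\int_{t-r}^{t+r}\ud t_2\,\ddot\eta(t_2)\ln\bigl[r^2-(t-t_2)^2\bigr]\,.
\end{equation}
This is checked with the identity $(\partial_r^2-\partial_t^2)[\Theta(s)\ln s]=4\delta(s)$ for $s=r^2-t^2$, where $\Theta$ is the step function. Such logarithmic kernels are familiar from the weak-field Green function~\cite{DD64}. At order $M$ one could add to~\eqref{psi} a regular flat-space solution, for instance by changing the scale of the logarithm. We shall see that it drops out.

\section{Integration in closed form}
\label{sec:int}

We now integrate twice with respect to $t_2$. Let $\tau_\pm$ be the points of the geodesic where $t-t_2=\pm r$, and let $\langle\cdot\rangle$ denote the mean over both signs. We assume $p>0$ and $b=|\bm b|>0$; the other cases follow by analyticity.

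In terms that are explicitly of order $M^2$, the geodesic may be replaced by its tangent at $\tau_1$. With orthonormal vectors $\bm e_1,\bm e_2$ and a suitable origin of time,
\begin{equation}\label{line}
\bm r=b(\bm e_1+\sinh s\,\bm e_2)\,,\quad \bm u=p\,\bm e_2\,,\quad t=\frac{\epsilon b}{p}\sinh s\,,\quad t_2=\frac bp\sinh s_2\,,\quad \ud\tau=\frac rp\,\ud s\,.
\end{equation}
The points $\tau_\pm$ are at $s=s_2\pm\theta$, where $\cosh\theta=\epsilon$. We abbreviate $S=1/\cosh s$, $T=\tanh s$ and $g=\arctan(\sinh s)$, so that $r'=pT$ and $j=p^2S^2$.

\paragraph{The logarithmic term.} The second term of~\eqref{psi} contributes $M^2(A\bm\nabla-4\epsilon\,\bm u\,\partial_{t_2})\mathcal T$ to $\bG$, where $\bm\nabla$ translates the line~\eqref{line} and
\begin{equation}
\mathcal T=\int_{\tau_-}^{\tau_+}\frac{\ud\tau}{r}\ln\bigl[r^2-(t-t_2)^2\bigr]=\frac2p\left[2\theta\ln b+\int_{s_2-\theta}^{s_2+\theta}\ud s\,\ln\cosh s\right]+\text{const}\,.
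\end{equation}
We have used $r^2-(t-t_2)^2=(b/p)^2[\epsilon+\cosh(s+s_2)][\epsilon-\cosh(s-s_2)]$. A regular solution added to~\eqref{psi} would only involve $\int_{\tau_-}^{\tau_+}\ud\tau/r=2\theta/p$, which the derivatives annihilate. The operator equals $A\,\bm e_1\partial_b+(K/p)\,\bm e_2\partial_{t_2}$, so the contribution is $M^2$ times
\begin{equation}
\frac{4}{pb}\left[A\bigl(\theta-\tanh s_2\,\arsinh w_0\bigr)\bm e_1+K\,\frac{\arsinh w_0}{\cosh s_2}\,\bm e_2\right]=\bm R_2\,.
\end{equation}
The last equality uses $p\theta=\epsilon F(p^2)$, $p\tanh s_2\arsinh w_0=\epsilon F(w_0^2)$ and $p^2b^2=r_0^2(p^2-w_0^2)$.

\paragraph{The light-cone term.} The first term of~\eqref{psi} contributes to $\bG$ the amount
\begin{equation}\label{G0}
\left\langle\int^{\tau_\pm}\ud\tau\left[-\frac{\bm c_t}{r}\pm\bm c_0+(t_2-t)\Bigl(\frac{\bm c_0}{r}-\frac{\bm c_r}{r^2}\Bigr)\right]\right\rangle,
\end{equation}
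as one verifies by differentiating twice. On the other hand, the metric~\eqref{metric} gives, at fixed $t_2$ and to order $M^2$,
\begin{align}\label{Kprime}
\bK'={}&-E\bigl[(4h+7h^2)\bm r'+h^2r'\bm n\bigr]\nonumber\\
&-(t_2-t)\frac hr\Bigl[(2E^2-1)\bm n+h(3E^2+1+2r'^2)\bm n-hr'\bm r'\Bigr]\,.
\end{align}
The integrand of~\eqref{G0} agrees with $\bK'$ at order $M$. Their difference is
\begin{equation}
M^2\left[\epsilon\,\frac{7\bm u+5r'\bm n}{r^2}-(t_2-t)\Bigl(\frac{22\bm u+13r'\bm n}{3r^2}\Bigr)'\,\right]\pm\bm c_0\,.
\end{equation}
Its primitive, evaluated at $\tau_\pm$, is $M^2\bH_\pm$ with
\begin{equation}\label{Hpm}
b\,\bH_\pm=-\frac\epsilon3S\,\bm n\pm\frac1{3p}\Bigl[T(2p^2S^2-11A)\,\bm e_1+S(p^2+11-2p^2S^2)\,\bm e_2\Bigr]\,.
\end{equation}
We can therefore take
\begin{equation}\label{Gfinal}
\bG=\langle\bK(\tau_\pm)\rangle+M^2\bigl(\langle\bH_\pm\rangle+\bm R_2\bigr)+\calO(M^3)\,.
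\end{equation}
This is independent of $\tau_1$, because moving $\tau_1$ changes the tangent line only by $\calO(M)$.

\paragraph{Reduction to Kepler motion.} We still need $\langle\bK(\tau_\pm)\rangle-\bK(\tau_1)$. Since $\bK'=\calO(M)$, the geodesic is required only to first order. With $\ud\lambda=(1-2h)\ud\tau$ it then obeys
\begin{equation}\label{kepler}
\frac{\ud\bm r}{\ud\lambda}=\bm\pi\,,\qquad \frac{\ud\bm\pi}{\ud\lambda}=-\frac{(2E^2-1)M}{r^2}\,\bm n\,,\qquad \frac{\ud t}{\ud\lambda}=E(1+4h)\,.
\end{equation}
Let $\bK_\text{K}$ be the quantity $\bK$ evaluated on the exact solution of~\eqref{kepler} with the same data at $\tau_1$. Comparing with~\eqref{Kprime}, we have $\bK=\bK_\text{K}+M^2\bJ+\text{const}$, where
\begin{equation}\label{Jprime}
\bJ'=-\epsilon\,\frac{7\bm u+r'\bm n}{r^2}+(t_2-t)\,\frac{r'\bm u-(7\epsilon^2-1+2r'^2)\bm n}{r^3}\,.
\end{equation}
On the line~\eqref{line} this integrates to
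\begin{align}\label{J}
bp^2\bJ={}&\frac{\epsilon p^2}{4}S\,\bm n+g\bigl(H\bm e_2-Z\sinh s_2\,\bm e_1\bigr)\nonumber\\
&+(\sinh s_2-\epsilon\sinh s)\Bigl[-ZST\,\bm e_1+(4\epsilon^2-1)S^2\bm e_2+\frac{p^2}2S^3(T\bm e_1-S\bm e_2)\Bigr]\,.
\end{align}

In the rest of this paragraph $A$, $K$, $\theta$, $X$ and $\Psi$ are evaluated at $\epsilon=E$. With $P=\sqrt{E^2-1}$, $a=AM/P^2$ and $\kappa=KM/P^2$, the Kepler orbit is
\begin{equation}
\bm r_\text{K}(s)=(B-a\cosh s)\bm e_1+\sqrt{B^2-a^2}\,\sinh s\,\bm e_2\,,\qquad Pt=EB\sinh s-\kappa s\,,
\end{equation}
with $r=B\cosh s-a$ and $r\bm\pi=P\,\ud\bm r_\text{K}/\ud s$, the axes and time origin now referring to the periastron. At $\tau_\pm$ the addition formulas give exactly
\begin{equation}
\bK_\text{K}=E\bm r_\text{K}\mp r\bm\pi=\bm r_\text{K}(\tilde s)+(E-1)B\,\bm e_1\,,\qquad B\sinh\tilde s-\kappa\tilde s=Pt_2\pm(\kappa\theta-Pa)\,,
\end{equation}
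where $\tilde s=s\mp\theta$. As a function of $B\sinh\tilde s-\kappa\tilde s$, the vector $\bm r_\text{K}$ is linear up to $\calO(M)$, and the two arguments are symmetric about $Pt_2$ at a distance $\calO(M)$. Hence
\begin{equation}
\langle\bK_\text{K}(\tau_\pm)\rangle=\bm r_\text{K}(\hat s)+(E-1)B\,\bm e_1+\calO(M^3)\,,\qquad B\sinh\hat s-\kappa\hat s=Pt_2\,.
\end{equation}
Let $s$, $\bm r$, $\bm\pi$ now refer to $\tau_1$, and pose $\hat\sigma=s-\hat s$ and $\hat Y=\sinh\hat\sigma/P$. The standard Kepler relations are $B\sinh s=(\bm r\bm\pi)/P$ and
\begin{align}
B\,\bm e_1&=\Bigl(1+\frac ar\Bigr)\bm r-\frac{(\bm r\bm\pi)}{P^2}\,\bm\pi\,,\nonumber\\
\bm r_\text{K}(\hat s)&=\Bigl[1-\frac ar(\cosh\hat\sigma-1)\Bigr]\bm r+\bigl[B(\sinh\hat s-\sinh s)+a\sinh\hat\sigma\bigr]\frac{\bm\pi}{P}\,.
\end{align}
They yield, with $X$ and $\Psi$ taken at $(E,\hat Y)$,
\begin{equation}\label{QK}
\langle\bK_\text{K}(\tau_\pm)\rangle-\bK_\text{K}(\tau_1)=M\bigl(AX\,\bm n+\Psi\,\bm\pi\bigr)\,,\qquad t_1-t_2=(\bm r\bm\pi)X+r\hat Y+M\Psi\,.
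\end{equation}

\paragraph{Collecting the terms.} We have $t_1-t_2=-z_2$, $E=\epsilon-Kh$ and $\bm\pi=[1+(2\epsilon^2+1)h]\bm u$, up to $\calO(M^2)$. By~\eqref{ids}, the second equation in~\eqref{QK} is solved at lowest order by $\hat Y=Y$. The derivative of its right-hand side with respect to $\hat Y$ is $r(1-wY/C)=\rho_1/C$, so
\begin{equation}
\hat Y=Y-\frac{MC}{\rho_1}\bigl[\Psi+(2\epsilon^2+1)wX-Kw\,\partial_\epsilon X\bigr]+\calO(M^2)\,.
\end{equation}
The first expression in~\eqref{QK} is thus $M\bm Q^{(1)}+M^2\bm R_0$.

Next we average $\bJ+\bH_\pm$. At $s=s_2\pm\theta$ one has $\sinh s_2-\epsilon\sinh s=\mp p/S$ and
\begin{equation}
S=\frac{\epsilon\cosh s_2\mp p\sinh s_2}{D}\,,\qquad T=\frac{\sinh s_2\cosh s_2\pm\epsilon p}{D}\,,\qquad D=\sinh^2\!s_2+\epsilon^2\,.
\end{equation}
The terms without $g$ average to
\begin{align}\label{R1bis}
&\frac\epsilon b\left[\frac{40-49\epsilon^2}{12D}+\frac{p^2(7\epsilon^2-3)}{6D^2}-\frac{2\epsilon^2p^4}{3D^3}\right]\bm e_1\nonumber\\
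&\quad+\frac{\sinh s_2}{b}\left[\frac{43\epsilon^2-52}{12D}+\frac{p^2(5\epsilon^2-1)}{6D^2}-\frac{2\epsilon^2p^4}{3D^3}\right]\bm e_2\,.
\end{align}
This is $\bm R_1$, because $\epsilon\bm r_0=b(\epsilon\bm e_1+\sinh s_2\,\bm e_2)$ and $\varpi=p^2/D$. Finally, $\langle g\rangle=\arctan(\sinh s_2/\epsilon)$ is the value of $g$ at $\bm r_0$. The averaged $g$ terms, minus $\bJ(\tau_1)$, give $\bm R_3$. Together with~\eqref{Gfinal} this proves~\eqref{crit}, and with it the Lagrangian~\eqref{L}.

The last step also shows that $\bm R_3=-\epsilon\bm n_0/(4r_0)-\int\bJ'\ud\tau$, the integral running along the straight segment from $\bm r_0$ to $\bm r$. The function $r^2-(t-t_2)^2$ is concave on this segment and positive at both ends, so $r$ does not vanish there. By~\eqref{Jprime}, $\bm R_3$ is analytic, as announced.

\section{Uniqueness and conserved integrals}
\label{sec:cons}

Consider Lagrangians whose interaction terms have the form $G^k(\lambda+\sum_a\bm q_a\!\cdot\bm a_a)$, with $k=1,2$, and are invariant under translations, parity and time reversal. We require $\lambda$ and $\bm q_a$ to be smooth for $\bm y_{12}=\bm y_1-\bm y_2\neq0$, and homogeneous in $\bm y_{12}$ of degrees $-k$ and $1-k$. Formal PN series with such coefficients are allowed. We claim that two such Lagrangians with the same EOM differ by a total derivative. The argument uses the invariant two-form, as in predictive relativistic mechanics~\cite{BM75}.

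Let $(\lambda,\bm q_a)$ describe the difference at the lowest order $k$ where it is non-zero, and let $\mathcal D=\sum_a\bm v_a\!\cdot\partial/\partial\bm y_a$ be the free flow. Define $\bm p_a=\partial\lambda/\partial\bm v_a-\mathcal D\bm q_a$ and $\vartheta=\sum_a(\bm p_a\!\cdot\ud\bm y_a+\bm q_a\!\cdot\ud\bm v_a)$. Equality of the EOM means $\mathcal D\bm p_a=\partial\lambda/\partial\bm y_a$, or equivalently $\mathcal L_{\mathcal D}\vartheta=\ud\lambda$. So $\ud\vartheta$ is invariant under the free flow.

Its $\ud y\wedge\ud y$ components are constant along straight lines and decay at infinity, hence vanish. The same then holds for the $\ud y\wedge\ud v$ components and, if $k=2$, for the $\ud v\wedge\ud v$ ones. If $k=1$ the latter equal their limit at infinity, which depends on the velocities only. This limit is even in the velocities by parity and odd by time reversal, so it vanishes too. The phase space being simply connected, $\vartheta=\ud\Phi$ for some function $\Phi$. Then $\lambda=\mathcal D\Phi$, a constant being excluded by homogeneity, and the difference is $\ud\Phi/\ud t$. Removing it and passing to the next order proves the claim.

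Thus~\eqref{L} generates the $G$ and $G^2$ terms of the harmonic-coordinate Lagrangian at every PN order, once that Lagrangian is made linear in accelerations by double-zero terms~\cite{DS85}.

Uniqueness also shows that the logarithm $\sigma$ cannot be avoided. The combination $\partial q_2^j/\partial v_1^i-\partial q_1^i/\partial v_2^j$ is unchanged by total derivatives. Evaluating it at order $G$ from~\eqref{Lq}, we find an algebraic function plus
\begin{equation}
m_1m_2\,\sigma\,\frac{\partial^2(A/p)}{\partial v_1^i\,\partial v_2^j}\,.
\end{equation}
The coefficient of $\sigma$ is not identically zero, and $\sigma$ is the logarithm of a non-constant algebraic function. No Lagrangian in the above class is therefore algebraic, although the 1PM EOM and energy are.

The conserved integrals follow from Noether's theorem. Every term in them is linear in at least one mass, and the invariant differential~\eqref{exact} does not affect them. They can therefore be read from the boundary terms in~\eqref{var}. Expand the geodesic four-momentum as
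\begin{equation}
\pi_\mu=\frac{g_{\mu\nu}u_1^\nu}{\sqrt{-g_{\rho\lambda}u_1^\rho u_1^\lambda}}=u_{1\mu}+M\pi^{(1)}_\mu+M^2\pi^{(2)}_\mu+\calO(M^3)\,,
\end{equation}
and pose $\dot{\bm Q}=u_2^\mu\,\partial\bm Q/\partial y_2^\mu$. The momenta conjugate to $y_1$, $y_2$ and $u_2$ are $m_1\pi$, $m_2u_2+m_1\dot{\bm Q}$ and $-m_1\bm Q$. With the weights $k_1=\frac12Gm_1m_2$ and $k_2=G^2m_1m_2^2$, the total four-momentum and angular-momentum tensor are
\begin{align}
\mathcal P&=m_1u_1+\sum_{n=1}^2k_n\Bigl[\pi^{(n)}+\dot{\bm Q}^{(n)}\Bigr]+(1\leftrightarrow2)\,,\\
\mathcal M&=m_1\,y_1\wedge u_1+\sum_{n=1}^2k_n\Bigl[y_1\wedge\pi^{(n)}+y_2\wedge\dot{\bm Q}^{(n)}+\bm Q^{(n)}\wedge u_2\Bigr]+(1\leftrightarrow2)\,.
\end{align}
These ten quantities are elementary functions of the instantaneous positions and velocities. They are conserved up to $\calO(G^3)$.

\section{PM versus PN}
\label{sec:PN}

We end with three comparisons, none of which entered the derivation. The first concerns the Lagrangian itself. At rest $\bm Q^{(2)}=5\bm n/(4r)$. Integrating the corresponding term by parts, we find that the coefficient of $G^2m_1m_2^2/r_{12}^2$ in~\eqref{L} begins with
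\begin{equation}
-\frac12+\frac74v_1^2-\frac74(v_1v_2)+\frac14v_2^2+\frac12(n_{12}v_1)^2-\frac72(n_{12}v_1)(n_{12}v_2)+\frac72(n_{12}v_2)^2\,.
\end{equation}
This is the known 1PN and 2PN result~\cite{DD81,ABF01}.

The second concerns the center-of-mass frame. There, for $q\to0$ and at equal times, $\bm y_2=-q(E\bm r+\bm Q)$. Denoting by $\bm v$ the relative coordinate velocity, the $M^2/r$ term of $E\bm r+\bm Q$ expands as
\begin{align}
&\biggl[\frac74+\frac{101}{12}v^2-\frac73\dot r^2+\frac{5631}{320}v^4-\frac{31}5\dot r^2v^2+\frac{1133}{960}\dot r^4\nonumber\\
&\qquad+\frac{192539}{6720}v^6-\frac{37133}{3360}\dot r^2v^4+\frac{24467}{3360}\dot r^4v^2-\frac{3641}{2240}\dot r^6+\cdots\biggr]\bm n\nonumber\\
&-\biggl[\frac{235}{24}+\frac{3733}{160}v^2-\frac{4621}{480}\dot r^2\nonumber\\
&\qquad+\frac{446713}{13440}v^4-\frac{24861}{1120}\dot r^2v^2+\frac{6231}{896}\dot r^4+\cdots\biggr]\dot r\,\bm v\,.
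\end{align}
The first line of each bracket contains the 2PN to 4PN terms. These nine coefficients agree with the center-of-mass trajectories in App.~B of Ref.~\cite{BBFM18}. The second lines are the 5PN terms, and any higher order follows by Taylor expansion.

The third comparison holds at arbitrary velocity. From~\eqref{R1bis}, the $g$ term of~\eqref{J} and $\bm R_2$, the rational terms with poles at $D=0$ in the $M^2$ part of $-b^2(\bm e_2\dot{\bG})/p$ are
\begin{equation}
-\frac{2\epsilon^4+8\epsilon^2-13}{3p^2D}-\frac{28\epsilon^4-34\epsilon^2-3}{6D^2}-\frac{4\epsilon^2p^2(5\epsilon^2-3)}{3D^3}+\frac{4\epsilon^4p^4}{D^4}\,.
\end{equation}
They coincide with the corresponding terms of the conservative longitudinal velocity in Eq.~(6.2) of Ref.~\cite{BDG24}, where $\gamma=\epsilon$ and the time variable is our $\sinh s_2$. That result was obtained independently, by integrating the 2PM force of Ref.~\cite{BDDIM81}.

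\end{document}
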